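# GLOBAL UNIQUENESS AND UNIFORM STABILITY OF THE INVERSE SPECTRAL PROBLEM FOR A NON-VOLTERRA CONVOLUTION INTEGRO-DIFFERENTIAL OPERATOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-adjoint second-order integro-differential operator with Dirichlet boundary conditions is studied, in which the convolution is taken over the whole interval. We prove that one spectrum determines the convolution kernel in the class of operators whose symbol increases with the frequency. Neither smallness nor closeness of the kernels is assumed. For smoother kernels, we also obtain uniform Lipschitz stability and local solvability. Without the monotonicity assumption, uniqueness is shown to fail. The Volterra structure used in the existing theory is replaced by an inequality for singular values of the integration operator.

## 1. Introduction

This paper gives a global uniqueness theorem for recovering a two-sided convolution kernel from the spectrum. Such kernels describe nonlocal interactions acting in both directions, and they are unavoidable if a nonlocal convolution operator is to be self-adjoint.

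The model for results of this kind is Borg's theorem [1] (see also [2]): a Sturm–Liouville potential is determined by two spectra, and by the Dirichlet spectrum alone if it is symmetric about the midpoint of the interval. For integro-differential operators, a comparable theory exists for *Volterra* convolutions. Its basic example is the problem
$$-y''+\int_0^xM(x-t)y'(t)\,dt=\lambda y,\quad 0<x<\pi,\qquad y(0)=y(\pi)=0.\tag{1}$$
Let $L_{2,\pi}$ be the space with the norm $\|g\|_{2,\pi}=\|(\pi-x)g(x)\|_{L_2(0,\pi)}$. Buterin [3, 4] proved the following.

**Theorem 1.** *A complex sequence $\{\lambda_n\}$ is the spectrum of (1) with some $M\in L_{2,\pi}$ if and only if $\{(\lambda_n-n^2)/n\}\in l_2$. The kernel $M$ is unique, and it is a Lipschitz function of the latter sequence on every ball in $l_2$.*

For the Sturm–Liouville operator perturbed by $\int_0^xK(x-t)y(t)\,dt$, uniqueness and local solvability are due to Yurko [5], and global solvability and uniform stability to Buterin [6, 7]. All these results rest on the Volterra property. It provides a well-posed Cauchy problem, a triangular transformation operator, and a nonlinear equation for the kernel that can be solved step by step.

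These tools are lost when the integral extends over the whole interval. Accordingly, consider the problem $\mathcal L(M)$:
$$\ell y:=-y''+\int_0^\pi M(x-t)y'(t)\,dt=\lambda y,\quad 0<x<\pi,\qquad y(0)=y(\pi)=0,\tag{2}$$
where $M\in L_2(-\pi,\pi)$ is real and odd. This problem is self-adjoint, with eigenvalues $\lambda_1\le\lambda_2\le\dots$

**Inverse Problem 1.** Recover $M$ from the eigenvalues of $\mathcal L(M)$.

We know of no earlier global result on this problem. An abstract theorem of Polyakov [8] allows non-Volterra perturbations, but requires them to be bounded and small, and imposes a non-degeneracy condition on their difference. The finite-dimensional counterpart of Inverse Problem 1 is the inverse eigenvalue problem for real symmetric Toeplitz matrices, whose solvability was proved by Landau [9].

Some restriction on $M$ is necessary (see Theorem 4). Let $\hat y(z)=(2\pi)^{-1/2}\int y(x)e^{-izx}dx$, with $y$ extended by zero. We call $M$ *admissible* if there is an even function $f:\mathbb R\to\mathbb R$, strictly increasing on $[0,\infty)$, such that
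$$(\ell y,y)=\int_{\mathbb R}f(z)|\hat y(z)|^2dz,\qquad y\in C_0^\infty(0,\pi).\tag{3}$$
Any such $f$ is called a *symbol*. Thus, $\ell$ is the restriction of an operator on the line for which shorter waves have higher energy.

Admissible kernels form an unbounded convex set. It contains every $M$ with $\int_0^\pi s|M(s)|\,ds<1/2$, since one can take $f(z)=z^2+2z\int_0^\pi M(s)\sin zs\,ds$. Further examples come from symmetric jump diffusions, for which
$$\ell y=-y''+\int\big(y(x)-y(x-s)\big)\,\nu(ds),\qquad f(z)=z^2+\int(1-\cos zs)\,\nu(ds),$$
and $M(s)=\nu((s,\infty))$ for $s>0$. Gaussian, two-sided exponential and Cauchy jumps of arbitrary intensity give admissible kernels, as do $\alpha$-stable jumps with $\alpha<1/2$.

Our main result is the following.

**Theorem 2.** *If $M$ and $\tilde M$ are admissible and the problems $\mathcal L(M)$ and $\mathcal L(\tilde M)$ have the same spectrum, then $M=\tilde M$ almost everywhere.*

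In particular, among such jump diffusions, the Dirichlet spectrum determines the jump measure on $0<|s|<\pi$.

We prove stability in the two-sided analogue of the class used in [5–7]. For real $K\in L_{2,\pi}$, put $M(x)=\int_0^xK(|t|)\,dt$. Then $M\in L_2(-\pi,\pi)$ by Hardy's inequality, and
$$\ell y=-y''+\int_0^\pi K(|x-t|)y(t)\,dt.$$
Write $\Lambda(K)=\{\lambda_n-n^2\}_{n\ge1}$. For $r\ge1$, let $\mathcal A_r$ consist of those $K$ with $\|K\|_{2,\pi}\le r$ that have a symbol for which $f(0)\ge-r$ and $f(z)-z^2/r$ is nondecreasing on $[0,\infty)$.

**Theorem 3.** *(i) For every $r\ge1$ there is $C_r$ such that*
$$\|K-\tilde K\|_{2,\pi}\le C_r\Big(\sum_{n=1}^\infty|\lambda_n-\tilde\lambda_n|^2\Big)^{1/2},\qquad K,\tilde K\in\mathcal A_r.$$

*(ii) If $K\in L_{2,\pi}$ generates an admissible kernel, then $\Lambda$ is a $C^1$-diffeomorphism of a neighborhood of $K$ onto an open subset of the real space $l_2$.*

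**Theorem 4.** *Every neighborhood of the function $K\equiv4/\pi$ in $L_{2,\pi}$ contains two distinct real functions generating the same spectrum.*

In contrast to Theorem 1, we do not characterize all spectra. Also, the constant $C_r$ is obtained by compactness, under an a priori bound on the kernels.

The proof of Theorem 2 runs as follows. In the eigenbasis of $\ell$, the integration operator has a Cauchy-type matrix. For two isospectral problems, these matrices differ by a diagonal scaling $e^B$. The scaling preserves singular values, which forces the trace of $B$ over each frequency band $|z|<s$ to have a definite sign. The signs are opposite for the two problems, and monotonicity of the symbols then yields $B=0$.

Three ingredients have known prototypes. The Cauchy structure is a form of the operator identities for difference kernels [10]. Our proof that the spectrum is simple adapts Trench's argument for Toeplitz matrices with monotone symbols [11]. Complex interpolation of products of singular values is familiar from trace inequalities (see, e.g., [12]).

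Section 2 establishes the diagonal scaling (Lemma 1). Section 3 contains the sign inequality and a high-frequency estimate (Lemmas 2 and 3), from which Theorem 2 follows. In Section 4, we study the linearized problem (Lemmas 4 and 5) and prove Theorems 3 and 4. A tilde marks objects related to $\tilde M$. The letters $C$ and $c$ denote positive constants, which may depend on the kernels and symbols under consideration, whereas $C_r$ depends on $r$ alone.

## 2. The integration operator in the eigenbasis

From now on, we shift the interval to $I=(-a,a)$, $a=\pi/2$. We write $(\cdot,\cdot)$ for the scalar product in $L_2(I)$ and $\|\cdot\|_p$ for the norm in $L_p(I)$.

The operator $\mathcal Mg(x)=\int_IM(x-t)g(t)\,dt$ is skew-adjoint and Hilbert–Schmidt. It reverses parity, and $(\mathcal Mg)'=\mathcal Mg'$ for $g\in H_0^1(I)$. Hence $\ell y=-y''+\mathcal My'$ is self-adjoint on $\mathcal D=H^2(I)\cap H_0^1(I)$ and preserves parity. We choose real orthonormal eigenfunctions $\varphi_n$, each even or odd, with
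$$p_n:=\varphi_n'(-a)\ge0.$$
For $M=0$ they are $\varphi_n^0=\sqrt{2/\pi}\sin n(x+a)$.

Let $V$ be the integration operator from odd to even functions in $L_2(I)$. It and its adjoint are given by
$$Vy(x)=\int_{-a}^xy(t)\,dt\quad(y\text{ odd}),\qquad V^*y(x)=-\int_0^xy(t)\,dt\quad(y\text{ even}).$$

**Lemma 1.** *Under the hypotheses of Theorem 2, the unitary operator $U:\varphi_n\mapsto\tilde\varphi_n$ preserves parity. Moreover, there are real numbers $\beta_n$ with $\{n\beta_n\}\in l_2$ such that the operator $B:\varphi_n\mapsto\beta_n\varphi_n$ satisfies*
$$U^*VU=e^BVe^B,\qquad U^*1=e^B1.\tag{4}$$

The proof needs three propositions. For $y\in\mathcal D$ and $n\ge1$, put
$$[y]_n=\|y\|_2+\frac{\|y''+n^2y\|_1}n,\qquad d_n(z)=1+\big||z|-n\big|,\qquad\kappa_n(z)=\frac n{(n+|z|)\,d_n(z)}.$$
Then, with an absolute constant $C$,
$$\|y\|_\infty+\frac{\|y'\|_\infty}n\le C[y]_n,\qquad|\hat y(z)|\le C[y]_n\,\kappa_n(z).\tag{5}$$
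Indeed, variation of constants for the operator $y''+n^2y$ gives first $|y'(-a)|\le Cn[y]_n$ and then the first estimate. The second follows from $|\hat y|\le C[y]_n$ and $|(z^2-n^2)\hat y|\le Cn[y]_n$, the latter obtained by integrating by parts twice.

**Proposition 1.** *Put $\delta_n=\|\mathcal M\varphi_n'\|_1/n$. Then $\{\delta_n\}\in l_2$, and for large $n$*
$$|\lambda_n-n^2|\le Cn\delta_n,\qquad[\varphi_n-\varphi_n^0]_n\le C\delta_n.\tag{6}$$
*In particular, $[\varphi_n]_n\le C$ and $p_n/n\to\sqrt{2/\pi}$.*

*Proof.* Approximating $M$ by smooth kernels, we get for each $\varepsilon\in(0,1)$
$$|(\mathcal My',y)|\le\varepsilon\|y'\|_2\|y\|_2+C_\varepsilon\|y\|_2^2,\qquad y\in H_0^1(I).\tag{7}$$
Since $2\|y'\|_2\|y\|_2\le\|y'\|_2^2/n+n\|y\|_2^2$, the minimax principle gives $|\lambda_n-n^2|\le\varepsilon n+C_\varepsilon$. Thus $\rho_n:=\sqrt{\lambda_n}=n+o(1)$.

For large $b$, the form of $\ell+b$ defines an equivalent norm on $H_0^1(I)$, in which $(\lambda_n+b)^{-1/2}\varphi_n$ is an orthonormal basis. Therefore
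$$\{\|\mathcal H\varphi_n'\|_2/n\}\in l_2\quad\text{for every Hilbert–Schmidt operator }\mathcal H.\tag{8}$$
In particular, $\{\delta_n\}\in l_2$. Next,
$$\varphi_n(x)=\frac{p_n}{\rho_n}\sin\rho_n(x+a)+\int_{-a}^x\frac{\sin\rho_n(x-t)}{\rho_n}\,\mathcal M\varphi_n'(t)\,dt,$$
where the integral is $O(\delta_n)$. By normalization, $p_n/\rho_n$ is bounded above and away from zero. The equality $\varphi_n(a)=0$ now gives $\rho_n=n+O(\delta_n)$. Using the normalization again, we obtain $\|\varphi_n-\varphi_n^0\|_2=O(\delta_n)$. Finally, $y=\varphi_n-\varphi_n^0$ satisfies $y''+n^2y=\mathcal M\varphi_n'+(n^2-\lambda_n)\varphi_n$, which completes (6). $\square$

Note that this proof gives (6) with an absolute constant whenever $|\lambda_n-n^2|\le n/2$ and $\delta_n$ is below an absolute threshold.

**Proposition 2.** *Every symbol satisfies $f(z)=z^2+O(1+|z|)$. Moreover, $f(z)\le C(1+z^2)-f(0)$, where $C$ depends only on a bound for $\|\mathcal M\|$.*

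*Proof.* Fix a real $\theta\in C_0^\infty(I)$ with $\|\theta\|_2=1$. Then $w=|\hat\theta|^2$ is an even, rapidly decreasing probability density, positive almost everywhere. Substituting $y=e^{izx}\theta$ into (3), we get
$$F(z):=\int f(z+t)w(t)\,dt=z^2+O(1+z),\qquad z\ge0.$$
Monotonicity gives $2F(z)\ge f(z)+f(0)$, which proves the second assertion.

In the integral for $F(z+2)-F(z)$, the integrand is nonnegative for $t\ge-z$, and the remaining part is $O(1)$. Keeping only $-1\le t\le0$, we obtain $f(z+1)-f(z)\le C(1+z)$ for $z\ge1$. Hence
$$|f(z+t)-f(z)|\le C(1+|t|)(1+z+|t|),\qquad z\ge0,$$
and so $f(z)=F(z)+O(1+z)$. $\square$

By density and polarization, $(\ell y_1,y_2)=\int f\,\hat y_1\overline{\hat y_2}\,dz$ for all $y_1,y_2\in\mathcal D$.

Below, $j$ always runs over the odd positive integers and $k$ over the even ones. Put
$$u_j=(1,\varphi_j),\qquad m_n=\mathcal M\varphi_n(-a),\qquad v_n=p_n-m_n.$$
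Bessel's inequality gives $\{m_n\}\in l_2$.

**Proposition 3.** *If $M$ is admissible, then all eigenvalues are simple, all $p_n$ are positive, the functions $\varphi_j$ are even, and the functions $\varphi_k$ are odd. Moreover,*
$$(\lambda_j-\lambda_k)(\varphi_k',\varphi_j)=2p_jp_k,\qquad(\lambda_k-\lambda_j)(V\varphi_k,\varphi_j)=u_jv_k,\qquad\lambda_ju_j=2v_j.\tag{9}$$
*Identities (9) hold also without admissibility, whenever $\varphi_j$ is even and $\varphi_k$ is odd.*

*Proof.* We begin with (9), for any even and odd pair of eigenfunctions. Since $\mathcal M$ is skew-adjoint,
$$(\lambda_j-\lambda_k)(\varphi_k',\varphi_j)=(\varphi_k',\ell\varphi_j)+(\ell\varphi_k,\varphi_j')=-\varphi_k'\varphi_j'\Big|_{-a}^a=2p_jp_k.$$
Integrating the equation for $\varphi_n$, we get
$$-\varphi_n'(x)+\mathcal M\varphi_n(x)=\lambda_n\int_{-a}^x\varphi_n(t)\,dt-v_n.$$
For $n=j$ the left-hand side is odd, and $x=a$ gives the third identity. For $n=k$ the relation reads $\ell V\varphi_k=\lambda_kV\varphi_k-v_k$, where $V\varphi_k\in\mathcal D$. Its scalar product with $\varphi_j$ gives the second identity.

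Now let $M$ be admissible, and suppose that an eigenfunction $y$ with eigenvalue $\lambda$ satisfies $y'(\pm a)=0$. Differentiating the equation, we find $y'\in\mathcal D$ and $\ell y'=\lambda y'$. Therefore
$$\int(f(z)-\lambda)(z^2-z_0^2)|\hat y(z)|^2dz=0$$
for every $z_0\ge0$. By monotonicity, $z_0$ can be chosen so that $(f(z)-\lambda)(z^2-z_0^2)>0$ almost everywhere, which is a contradiction.

It follows that $p_n>0$ and that two independent eigenfunctions of the same parity cannot share an eigenvalue. Eigenfunctions of opposite parity cannot do so by the first identity in (9). Thus the spectrum is simple. The same holds for the admissible kernels $tM$, $0\le t\le1$. By continuity, $\varphi_n$ has the parity of $\varphi_n^0$. $\square$

*Proof of Lemma 1.* The operator $U$ preserves parity by Proposition 3. Put $r_j=p_ju_j$. For large $j$ we have $r_j=2p_jv_j/\lambda_j$, so $r_j\to4/\pi$. Expanding the relations $(\varphi_k',1)=0$ and $(V\varphi_k,\varphi_k')=-1$ by Parseval's equality and using (9), we obtain
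$$\sum_j\frac{r_j}{\lambda_j-\lambda_k}=0,\qquad2p_kv_k\sum_j\frac{r_j}{(\lambda_j-\lambda_k)^2}=1.\tag{10}$$

We claim that
$$x_j\to0\ \text{ and }\ \sum_j\frac{x_j}{\lambda_j-\lambda_k}=0\ \text{ for all }k\quad\Longrightarrow\quad x_j=0\ \text{ for all }j.\tag{11}$$
Indeed, by (9), the even function $\sum_j(x_j/p_j)\varphi_j\in L_2(I)$ is orthogonal to every $\varphi_k'$. The span of the $\varphi_k$ is dense among odd functions in $H_0^1(I)$, so this function is constant. Hence $\{x_j\}$ is a multiple of $\{r_j\}$, and the factor is zero because $x_j\to0$.

Applying (11) to $r_j-\tilde r_j$, we get $r_j=\tilde r_j$. The second relation in (10) then gives $p_kv_k=\tilde p_k\tilde v_k$. With $\beta_n=\ln(p_n/\tilde p_n)$, and in view of the third identity in (9), this means that
$$\tilde u_j=e^{\beta_j}u_j,\qquad\tilde v_n=e^{\beta_n}v_n\quad(n\ge1).$$
Together with the second identity in (9), this proves (4). Finally, for large $n$,
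$$e^{2\beta_n}=\frac{\tilde v_n/\tilde p_n}{v_n/p_n}=\frac{1-\tilde m_n/\tilde p_n}{1-m_n/p_n},$$
whence $\{n\beta_n\}\in l_2$. $\square$

## 3. Uniqueness

With $\beta_n$ from Lemma 1, define
$$\sigma(z)=\sum_n\beta_n|\hat\varphi_n(z)|^2,\qquad\tilde\sigma(z)=\sum_n\beta_n|\hat{\tilde\varphi}_n(z)|^2.$$
These functions are even, continuous and integrable, because $\{\beta_n\}\in l_1$. The next lemma is the central step.

**Lemma 2.** *For every $s>0$,*
$$\int_{-s}^s\sigma(z)\,dz\le0\le\int_{-s}^s\tilde\sigma(z)\,dz.\tag{12}$$
*If $\sigma\equiv0$, then $B=0$.*

*Proof.* Take $T>a$. Extend $U$ and $B$ to $L_2(-T,T)$ so that they act as the identity and as zero, respectively, on functions vanishing on $I$. Let $V_Ty=\int_{-T}^xy(t)\,dt$ act from odd to even functions on $(-T,T)$.

If $y$ is supported in $I$, then $V_Ty$ is $Vy$ extended by zero. If $y$ vanishes on $I$, then $V_Ty$ is constant on $I$. Hence the two relations (4) give
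$$U^*V_TU=e^BV_Te^B.\tag{13}$$

Put $z_m=(m-1/2)\pi/T$ for $m\ge1$. The functions $\xi_m=-T^{-1/2}\sin z_mx$ and $\psi_m=T^{-1/2}\cos z_mx$ form orthonormal bases of the odd and even subspaces, and $V_T\xi_m=\psi_m/z_m$. Thus the singular values of $V_T$ are $1/z_m$. For $N\ge1$, consider the entire function
$$D(\zeta)=z_1\cdots z_N\,\det\big[(e^{\zeta B}V_Te^{\zeta B}\xi_m,\psi_l)_{L_2(-T,T)}\big]_{l,m=1}^N.$$
It is bounded in the strip $0\le\operatorname{Re}\zeta\le1$. By (13), on both boundary lines the operator $e^{\zeta B}V_Te^{\zeta B}$ differs from $V_T$ only by unitary factors. The modulus of a minor of order $N$ in orthonormal systems is at most the product of the $N$ largest singular values. Hence $|D|\le1$ on these lines and, by the three lines theorem, throughout the strip.

Since $D(0)=1$ and $D$ is real on the real axis,
$$0\ge D'(0)=\sum_{m=1}^N\big((B\xi_m,\xi_m)+(B\psi_m,\psi_m)\big)=\frac{2\pi}T\sum_{m=1}^N\sigma(z_m).$$
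For $T=N\pi/s$, the right-hand side is a Riemann sum for $2\int_0^s\sigma\,dz$. Letting $N\to\infty$ gives the first inequality in (12). Interchanging the two problems replaces $\beta_n$ with $-\beta_n$ and gives the second.

Now let $\sigma\equiv0$ and take $N=1$, so that $D'(0)=0$. If $D$ were not constant, then $D(\zeta)=1+\gamma\zeta^m+\dots$ with $\gamma\ne0$ and $m\ge2$. Along some ray in the closed right half-plane we would have $\gamma\zeta^m>0$, and so $|D|>1$ near zero. Therefore $D\equiv1$, and in particular
$$z_1(V_Te^{itB}\xi_1,e^{-itB}\psi_1)_{L_2(-T,T)}=1,\qquad t\in\mathbb R.$$
The largest singular value of $V_T$ is simple, so $e^{itB}\xi_1$ and $e^{-itB}\psi_1$ are multiples of $\xi_1$ and $\psi_1$. Their values outside $I$ show that both factors equal one. Hence $B\xi_1=B\psi_1=0$. As $T>a$ is arbitrary, $B$ annihilates $e^{izx}$ for all $0<z<1$. These functions are complete in $L_2(I)$, so $B=0$. $\square$

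Formally, $\int f\sigma\,dz$ and $\int\tilde f\tilde\sigma\,dz$ both equal $\sum\lambda_n\beta_n$, and Theorem 2 comes from comparing this with (12). The series need not converge, so we truncate the symbols. Put $\chi_N(\lambda)=(N^2-\lambda)_+$ and
$$g_{n,N}(\lambda)=\begin{cases}(\lambda-N^2)_+,&n\le N,\\(N^2-\lambda)_+,&n>N.\end{cases}$$
In both cases $\chi_N-g_{n,N}$ is an affine function of $\lambda$. The following lemma controls the truncation error.

**Lemma 3.** *Let $f$ and $\tilde f$ be symbols, and let $\{n\beta_n\}\in l_2$, $\{\varepsilon_n\}\in l_2$, $\varepsilon_n\ge0$. Then the numbers*
$$E_N=\sum_n|\beta_n|\int_{\mathbb R}\Big(\varepsilon_n\,g_{n,N}(f)+\big|g_{n,N}(f)-g_{n,N}(\tilde f)\big|\Big)\kappa_n^2\,dz$$
*satisfy $\liminf_{N\to\infty}E_N=0$.*

*Proof.* By Proposition 2, the $n$th integrand is supported in $|z|\ge N-C$ if $n\le N$, and in $|z|\le N+C$ if $n>N$. In either case, $d_n(z)\ge c(1+|n-N|)$ on its support. The same proposition gives
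$$g_{n,N}(f)\le|f-n^2|\le C(n+|z|)d_n,\qquad\big|g_{n,N}(f)-g_{n,N}(\tilde f)\big|\le C(1+|z|).$$
Since $n+|z|\ge\sqrt{nd_n/2}$, the integrand is at most $C\varepsilon_n(n/d_n)^{3/2}+Cn/d_n^2$. Integration yields
$$E_N\le C\sum_nn|\beta_n|\varepsilon_n\sqrt{\frac n{1+|n-N|}}+C\sum_n\frac{n|\beta_n|}{1+|n-N|}.$$
The second sum is a convolution of two $l_2$-sequences, so it tends to zero. In the first, $\{n\beta_n\varepsilon_n\}\in l_1$, and the mean of the square root over $L<N\le2L$ is at most $C\min\{1,\sqrt{n/L}\}$. By dominated convergence, the mean of $E_N$ over $L<N\le2L$ tends to zero as $L\to\infty$. $\square$

*Proof of Theorem 2.* The set $\{z:f(z)<\lambda\}$ is a symmetric interval, possibly empty. Its half-length $s(\lambda)$ is continuous and takes all values in $[0,\infty)$. For any integrable function $h$, Fubini's theorem gives
$$\int_{\mathbb R}\chi_N(f)\,h\,dz=\int_{-\infty}^{N^2}d\lambda\int_{-s(\lambda)}^{s(\lambda)}h(z)\,dz,\tag{14}$$
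and similarly for $\tilde f$. By (12), the sequences
$$X_N=-\int\chi_N(f)\,\sigma\,dz,\qquad\tilde X_N=\int\chi_N(\tilde f)\,\tilde\sigma\,dz$$
are nonnegative and nondecreasing. On the other hand,
$$X_N+\tilde X_N=\sum_n\beta_n\int\Big(\chi_N(\tilde f)|\hat{\tilde\varphi}_n|^2-\chi_N(f)|\hat\varphi_n|^2\Big)dz.$$
The $n$th integral vanishes if $\chi_N$ is replaced with an affine function, because the eigenfunctions are normalized and $\lambda_n=\tilde\lambda_n$. We may therefore replace $\chi_N$ in it with $g_{n,N}$. By (5) and (6), this gives $X_N+\tilde X_N\le CE_N$ with $\varepsilon_n=[\varphi_n-\tilde\varphi_n]_n$, and $\{\varepsilon_n\}\in l_2$.

Lemma 3 now implies $X_N=0$ for every $N$. From (12) and (14) we get $\int_{-s}^s\sigma\,dz=0$ for all $s$. Thus $\sigma\equiv0$, and $B=0$ by Lemma 2.

By (4), $U$ commutes with $V$ and $V^*$, and $U1=1$. Hence $U$ fixes the polynomials $1,\ V^*1,\ VV^*1,\dots$ of degrees $0,1,2,\dots$, so it is the identity. Therefore $\ell=\tilde\ell$, that is, $(\mathcal M-\tilde{\mathcal M})y'=0$ for all $y\in C_0^\infty(I)$. This means that $M-\tilde M$ is constant on $(-\pi,\pi)$. Being odd, it vanishes. $\square$

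## 4. Uniform stability and local solvability

We first prove the infinitesimal version of Theorem 2.

**Lemma 4.** *Let $M$ be admissible, and let $\mathcal H$ be the convolution operator on $I$ with a real odd kernel $H\in L_2(-\pi,\pi)$. If $(\mathcal H\varphi_n',\varphi_n)=0$ for all $n$, then $H=0$.*

*Proof.* Each eigenvalue and normalized eigenfunction of $\mathcal L(M+tH)$ is analytic in $t$ near zero [13, Ch. VII]. A dot denotes the derivative at $t=0$. By hypothesis, $\dot\lambda_n=0$. The function $\eta_n=\dot\varphi_n\in\mathcal D$ has the parity of $\varphi_n$ and satisfies
$$(\ell-\lambda_n)\eta_n=-\mathcal H\varphi_n',\qquad(\eta_n,\varphi_n)=0.\tag{15}$$

Put $\gamma_n=\|\mathcal H\varphi_n'\|_2/n$, so that $\{\gamma_n\}\in l_2$ by (8). The distance from $\lambda_n$ to the rest of the spectrum is at least $cn$, whence $\|\eta_n\|_2\le C\gamma_n$. The scalar product of the equation in (15) with $\eta_n$ gives $\|\eta_n'\|_2\le Cn\gamma_n$. The equation itself then gives
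$$[\eta_n]_n\le C\gamma_n.\tag{16}$$
Thus $\Omega:\varphi_n\mapsto\eta_n$ is a Hilbert–Schmidt operator. It is skew-adjoint, since the eigenfunctions stay orthonormal.

Put $\beta_n=-\dot p_n/p_n$. By (5) and (16), $\beta_n\to0$. The numbers $\dot m_n=(\mathcal H\varphi_n+\mathcal M\eta_n)(-a)$ form an $l_2$-sequence. Consequently, $\dot r_j\to0$.

The Parseval expansions leading to (10) can be differentiated termwise. Indeed, for real $y_1,y_2$ depending differentiably on $t$,
$$\sum_n\frac d{dt}\Big[(y_1,\varphi_n)(y_2,\varphi_n)\Big]_{t=0}=(\dot y_1-\Omega y_1,y_2)+(y_1,\dot y_2-\Omega y_2)=(\dot y_1,y_2)+(y_1,\dot y_2).$$
The first expansion and (11) give $\dot r_j=0$. The second then shows that $p_kv_k$ has zero derivative. Hence
$$\dot u_j=\beta_ju_j,\qquad\dot v_n=\beta_nv_n\quad(n\ge1).$$
The last relation reads $\beta_n(2p_n-m_n)=-\dot m_n$, so $\{n\beta_n\}\in l_2$.

Let $B\varphi_n=\beta_n\varphi_n$ and $W=B+\Omega$. Differentiating the second identity in (9), we get $V\Omega-\Omega V=BV+VB$. Together with $\dot u_j=\beta_ju_j$, this means that
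$$WV=-VW^*,\qquad W1=0.\tag{17}$$
For $z,w>0$, put $c_z=\cos zx$, $s_z=\sin zx$ on $I$, and
$$A(z,w)=(Wc_w,c_z)^2+(Ws_w,s_z)^2.$$
Since $Vs_w=(\cos wa-c_w)/w$ and $V^*c_z=-s_z/z$, relations (17) give $z(Wc_w,c_z)=-w(Ws_z,s_w)$. Hence
$$z^2A(z,w)=w^2A(w,z).\tag{18}$$

For real $y$ we have
$$\|W^*y\|_2^2-\|Wy\|_2^2=-4(By,\Omega y)=4\sum_n\beta_n(y,\varphi_n)(y,\eta_n).$$
Adding these equalities for $y=c_z$ and $y=s_z$ and applying Plancherel's theorem, we find
$$\int_0^\infty\big(A(z,w)-A(w,z)\big)\,dw=8\pi^2\tau(z),\qquad\tau:=\sum_n\beta_n\hat\eta_n\overline{\hat\varphi_n}.$$
The function $\tau$ is real, even and integrable. Integrate over $0<z<s$. The contribution of $0<w<s$ cancels by antisymmetry, and (18) yields
$$8\pi^2\int_0^s\tau(z)\,dz=\int_0^sdz\int_s^\infty\Big(1-\frac{z^2}{w^2}\Big)A(z,w)\,dw\ge0.\tag{19}$$

By (14), the sequence $\int\chi_N(f)\tau\,dz$ is nonnegative and nondecreasing. Since $(\eta_n,\varphi_n)=(\eta_n,\ell\varphi_n)=0$, we also have
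$$\int\chi_N(f)\,\tau\,dz=\sum_n\beta_n\int g_{n,N}(f)\,\hat\eta_n\overline{\hat\varphi_n}\,dz\le CE_N,$$
where $\tilde f=f$ and $\varepsilon_n=\gamma_n$. By Lemma 3, the sequence vanishes. So both sides of (19) are zero for every $s$.

Thus $A(z,w)=0$ for $z<w$, and then everywhere by (18) and continuity. Hence $W=0$ and $\Omega=0$. Now (15) gives $\mathcal H\varphi_n'=0$ for all $n$. Therefore $\mathcal Hy'=0$ for all $y\in H_0^1(I)$, and $H=0$ as in the proof of Theorem 2. $\square$

We pass to the kernels generated by real $K\in L_{2,\pi}$. For $G\in L_{2,\pi}$, put
$$J_n(K)G=2\int_0^\pi G(s)\,ds\int_{-a}^{a-s}\varphi_n(t)\varphi_n(t+s)\,dt,\qquad J(K)G=\{J_n(K)G\}_{n\ge1}.\tag{20}$$
Then $J_n(K)G=(\mathcal H\varphi_n',\varphi_n)$ with $H(x)=\int_0^xG(|t|)\,dt$. So $J_n(K)$ is the derivative of $\lambda_n$ at $K$ whenever this eigenvalue is simple.

**Lemma 5.** *(i) The operator $J(0):L_{2,\pi}\to l_2$ is an isomorphism.*

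*(ii) For every $r>0$ there is $n_r$ such that, for $\|K\|_{2,\pi}\le r$ and $n\ge n_r$, the eigenvalue $\lambda_n(K)$ is simple and $\|J_n(K)-J_n(0)\|\le C_r/n$.*

*(iii) If $K_i\to K$ weakly in $L_{2,\pi}$, then $\lambda_n(K_i)\to\lambda_n(K)$ for each $n$. If, in addition, $\lambda_n(K)$ is simple, then $\|J_n(K_i)-J_n(K)\|\to0$.*

*Proof.* (i) Direct calculation and integration by parts give
$$J_n(0)G=\frac2\pi\int_0^\pi G(s)\Big((\pi-s)\cos ns+\frac{\sin ns}n\Big)ds=\frac2\pi\int_0^\pi h(s)\cos ns\,ds,$$
where $h=((\pi-s)H)'=(\pi-s)G-H$. By Hardy's inequalities, $G\mapsto h$ is an isomorphism of $L_{2,\pi}$ onto the functions of mean zero in $L_2(0,\pi)$. Its inverse is given by $H(s)=-(\pi-s)^{-1}\int_s^\pi h\,dt$ and $(\pi-s)G=h+H$.

(ii) Splitting $K$ at the point $\pi-\varepsilon$, we get
$$|(\mathcal My',y)|\le2r\varepsilon^{1/2}\|y\|_\infty^2+2r\varepsilon^{-1/2}\|y\|_2^2.$$
As $\|y\|_\infty^2\le\|y\|_2\|y'\|_2$, estimate (7) is uniform on the ball. Hence $\lambda_n=n^2+o(n)$ uniformly, and the eigenvalues with large indices are simple. By (5),
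$$n\delta_n\le C_r\|\varphi_n\|_\infty\le C_r(1+\delta_n).$$
Thus $\delta_n\le C_r/n$ for $n\ge n_r$, and (5), (6) give $\|\varphi_n-\varphi_n^0\|_\infty\le C_r/n$. The claim follows because the inner interval in (20) has length $\pi-s$.

(iii) We have $M_i\to M$ pointwise on $(0,\pi)$ and $|M_i(s)|\le C(\pi-s)^{-1/2}$. By dominated convergence,
$$\|\mathcal M_i-\mathcal M\|^2\le2\int_0^\pi(\pi-s)|M_i(s)-M(s)|^2ds\to0.$$
So $\ell_i\to\ell$ in the norm of operators from $\mathcal D$ to $L_2(I)$. The eigenvalues therefore converge. Eigenfunctions of simple eigenvalues converge in $H^2(I)$, up to sign, and hence uniformly. It remains to use (20). $\square$

Integrating (ii) along segments, we obtain
$$|\lambda_n(K)-\lambda_n(\tilde K)-J_n(0)(K-\tilde K)|\le\frac{C_r}n\|K-\tilde K\|_{2,\pi},\qquad n\ge n_r,\tag{21}$$
on the ball of radius $r$. Together with (iii), this shows that $\Lambda-J(0)$ is a continuous map from $L_{2,\pi}$ to $l_2$ that takes bounded sets to relatively compact ones.

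*Proof of Theorem 3.* We start with (ii). By Proposition 3 and Lemma 5, all eigenvalues are simple in a neighborhood of $K$, and $J$ is continuous there in the operator norm. Hence $\Lambda$ is of class $C^1$ with derivative $J$. The operator $J(K)$ is a compact perturbation of the isomorphism $J(0)$, and it is injective by Lemma 4. So it is invertible, and the inverse function theorem applies.

For (i), note that $\mathcal A_r$ is bounded and convex. It also contains the weak limits of its sequences. Indeed, by Proposition 2, the corresponding symbols satisfy $-r\le f_i(z)\le C_r(1+z^2)$. Helly's theorem gives a pointwise convergent subsequence, and (3) passes to the limit by dominated convergence. The two conditions on the symbol are preserved.

Suppose that (i) is false. Then there are $K_i,\tilde K_i\in\mathcal A_r$ such that
$$b_i:=\|K_i-\tilde K_i\|_{2,\pi}>0,\qquad b_i^{-1}\|\Lambda(K_i)-\Lambda(\tilde K_i)\|_{l_2}\to0.\tag{22}$$
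Put $G_i=(K_i-\tilde K_i)/b_i$. Passing to a subsequence, we may assume that $K_i$, $\tilde K_i$ and $G_i$ converge weakly to $K$, $\tilde K$ and $G$. The functions $K,\tilde K\in\mathcal A_r$ generate the same spectrum, by (22) and Lemma 5(iii). Theorem 2 gives $K=\tilde K$.

The segment joining $K_i$ and $\tilde K_i$ lies in $\mathcal A_r$, so the spectrum is simple along it. For each fixed $n$, Lemma 5(iii) yields
$$\frac{\lambda_n(K_i)-\lambda_n(\tilde K_i)}{b_i}=\int_0^1J_n\big(tK_i+(1-t)\tilde K_i\big)G_i\,dt\to J_n(K)G.$$
Hence $J(K)G=0$, and $G=0$ by Lemma 4. In particular, $J_n(0)G_i\to0$ for each $n$. Using (21) and (22) for the indices $n>N$, we obtain
$$\limsup_{i\to\infty}\|J(0)G_i\|_{l_2}\le C_rN^{-1/2}\quad\text{for every }N\ge n_r.$$
Thus $J(0)G_i\to0$, which contradicts Lemma 5(i) because $\|G_i\|_{2,\pi}=1$. $\square$

*Proof of Theorem 4.* For $K_0\equiv4/\pi$, on the original interval $(0,\pi)$, both $\sin2x$ and $1-\cos2x$ are eigenfunctions with eigenvalue $4$. So $\lambda_n(K_0)=\lambda_{n+1}(K_0)$ for some $n$.

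Suppose that $\Lambda$ is injective on an open ball centered at $K_0$. By Schauder's theorem on invariance of domain [14], an injective map of an open subset of a Banach space into that space is open if it differs from the identity by a continuous compact map. This applies to $J(0)^{-1}\Lambda$. The range of $\Lambda$ therefore contains a neighborhood of $\Lambda(K_0)$, including points at which $\lambda_n>\lambda_{n+1}$. This contradicts the ordering of the eigenvalues. $\square$

## References

[1] Borg G. Eine Umkehrung der Sturm–Liouvilleschen Eigenwertaufgabe, Acta Math. 78 (1946), 1–96.

[2] Freiling G., Yurko V.A. Inverse Sturm–Liouville Problems and Their Applications, Nova Science, New York, 2001.

[3] Buterin S.A. On an inverse spectral problem for a convolution integro-differential operator, Results Math. 50 (2007), 173–181.

[4] Buterin S. Uniform stability of the inverse spectral problem for a convolution integro-differential operator, arXiv:2001.09915.

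[5] Yurko V.A. An inverse problem for integro-differential operators, Math. Notes 50 (1991), 1188–1197.

[6] Buterin S.A. On the reconstruction of a convolution perturbation of the Sturm–Liouville operator from the spectrum, Differ. Equ. 46 (2010), 150–154.

[7] Buterin S. Uniform full stability of recovering convolutional perturbation of the Sturm–Liouville operator from the spectrum, arXiv:2002.00477.

[8] Polyakov D.M. Uniqueness and two-sided local stability for partial inverse spectral problems of perturbed linear operators, arXiv:2612.17094.

[9] Landau H.J. The inverse eigenvalue problem for real symmetric Toeplitz matrices, J. Amer. Math. Soc. 7 (1994), 749–767.

[10] Sakhnovich L.A. Integral Equations with Difference Kernels on Finite Intervals, Birkhäuser, Basel, 1996.

[11] Trench W.F. Interlacement of the even and odd spectra of real symmetric Toeplitz matrices, Linear Algebra Appl. 195 (1993), 59–68.

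[12] Sutter D., Berta M., Tomamichel M. Multivariate trace inequalities, Comm. Math. Phys. 352 (2017), 37–58.

[13] Kato T. Perturbation Theory for Linear Operators, Springer, Berlin, 1966.

[14] Deimling K. Nonlinear Functional Analysis, Springer, Berlin, 1985.
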